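\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\hev}{\widehat{\ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\X}{\mathcal X}
\newcommand{\Fl}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\wo}{\widehat{w_0}}

\begin{document}

\title[Twisted evaluations via triples of flags]
{Twisted evaluations for dual Poisson-Lie groups\\ via triples of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

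\begin{abstract}
Brahami described the dual Poisson-Lie group of a complex semi-simple group by
cluster $\X$-varieties placed at the vertices of a permutohedron and joined along
its edges by saltations. We give a short proof of his theorem. A twisted evaluation
is the only group element that fixes one flag, with prescribed eigenvalues, and
carries a second flag to a third. The changes of chart can be read off these flags,
and the Poisson property comes from the absence of the weight zero in
$\bigwedge^2(\mathfrak g/\mathfrak b)$. The argument also computes the degree of the
evaluations, which corrects the original statement at elements with disconnected
centralizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex semi-simple group $G$ carries two classical Poisson structures. The first
is the standard multiplicative one, $\pi_G$. Fock and Goncharov \cite{FG} showed
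that it is log-canonical in suitable coordinates on the double Bruhat cells of
Fomin and Zelevinsky \cite{FZ}, and that these coordinate systems differ by
mutations. The second is the structure $\pi_*$ of Semenov-Tian-Shansky \cite{STS},
for which the dual Poisson-Lie group $G^*$ covers the open cell $BB_-$. Here the
role of the double Bruhat cells is played by the intersections $F_{t,w}$ of the
Steinberg fibers $F_t$ with the cells $BwB_-$.

Brahami \cite{Br} carried the construction of Fock and Goncharov over to $\pi_*$.
For each $v$ in the Weyl group $W$ he defined a set $D(v)$ of double words, and for
each of these words a \emph{twisted evaluation} on a log-canonical torus. His main
theorem has two halves. The twisted evaluations are Poisson birational
parametrizations of $F_{t,w_0v^{-1}}$ \cite[Theorem 7.9]{Br}. Any two of them differ
by cluster transformations and \emph{saltations}, arranged along the
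$W$-permutohedron \cite[Lemma 8.10 and Theorem 8.12]{Br}. The proof starts from a
theorem of Evens and Lu \cite[Corollary 5.11]{EL}, which rests on a Poisson structure
on the Grothendieck resolution, obtained from the double $G\times G$ by coisotropic
reduction. It reaches the other charts through a study of the twist maps
of \cite{FZ}.

We know of no other proof of the full statement. Schrader and Shapiro
\cite[Section 1]{SS} rederive the Poisson property for one member of the family,
again from the double and the resolution. Goncharov and Shen \cite{GS} and Shen
\cite{Sh} obtain $G^*$ from the cluster structure of a moduli space of local systems
on a punctured disk. The comparison with Brahami's construction is left open
in \cite{Sh}.

Our proof rests on two observations. First, a point of any of Brahami's tori gives
three flags $P,Q,A$, and its twisted evaluation is the only element that fixes $A$
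with eigenvalues $t$ and sends $Q$ to $P$. The moves at a vertex of the
permutohedron leave the three flags where they are, and an edge amounts to writing
one group element in two ways. Second, the projection of a generic conjugacy class
onto the flag variety is Poisson, because $\bigwedge^2(\mathfrak g/\mathfrak b)$ has
no vector of weight zero. This gives the Poisson property with no double and no
Poisson structure on the resolution. We use no result of \cite{Br} or \cite{EL},
and no theorem on twist maps. Beyond basic structure theory, we import only
Steinberg's theorems on conjugacy classes and the theorem of Fock and Goncharov on
$\pi_G$. The earlier proof needs both as well.

Several ideas are borrowed. Pairing a group element with an invariant flag is the
point of view of \cite{EL} and \cite{GS}. The reading of a double word as two chains
of flags, and of a $\tau$-move as a reflection, is that of Shen and Weng \cite{SW}.
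The invariant part of $\pi_*$ is, up to sign, the quasi-Poisson bivector of
\cite{AKM}. The dimension count in Proposition \ref{prop:birational} follows
\cite[Proposition 3.3]{EL}, and the two group identities behind Section
\ref{section:saltations} are the ones Brahami uses.

Two degrees in \cite{Br} need correcting. A twisted evaluation at a fixed $t$ has
degree equal to the number of components of the centralizer of $t$. It is therefore
birational for every $t$ in the simply connected group, as asserted in
\cite[Remark 7.14]{Br}, but not for every $t$ in the adjoint group. When $t$ varies,
a factor $|W|$ appears, which is missing from \cite[Corollary 7.13 and Theorem
9.12]{Br}. We do not revisit the side results of \cite{Br} on general twist maps, on
the axiomatic notion of saltation, or on product formulas for the components
of $G^*$.

Section \ref{section:prelim} collects the background, and Section
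\ref{section:flags} contains the Poisson geometry. The two halves of the main
theorem are Theorem \ref{thm:ev} in Section \ref{section:twisted} and Theorem
\ref{thm:moves} in Section \ref{section:saltations}. Section \ref{section:dual}
lifts the evaluations to $G^*$. Section \ref{section:SL2} treats rank one and
gives a counterexample to the uncorrected statement.

\section{Preliminaries}\label{section:prelim}

This section sets up the notation and states the results that we import.

\subsection{Background on semi-simple groups}
Let $G$ be a connected complex semi-simple group of adjoint type and rank $l$, with
opposite Borel subgroups $B=HN$ and $B_-=HN_-$, simple roots $\alpha_i$ and
Chevalley generators $e_i,f_i$. Let $\nu$ be the length of the longest element
$w_0\in W$. Put $w^\star=w_0ww_0$ and $s_i^\star=s_{i^\star}$. Set
$$E^i(z)=\exp(ze_i),\qquad E^{\bar i}(z)=\exp(zf_i),\qquad
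\widehat{s_i}=E^i(-1)E^{\bar i}(1)E^i(-1),$$
and omit $z$ when $z=1$. Define $\widehat w$ by multiplying the $\widehat{s_i}$ along
a reduced word, and $H^i(z)\in H$ by $H^i(z)^{\alpha_j}=z^{\delta_{ij}}$. We have
\begin{align}
E^i\,h\,\widehat{s_iw}\,N&=E^{\bar i}\,s_i(h)\,\widehat w\,N
\qquad(h\in H,\ \ell(s_iw)>\ell(w)),\label{equ:flip}\\
E^{\bar k}\,\wo&=\wo\,E^{k^\star}(-1).\label{equ:w0}
\end{align}
The first identity follows from $E^i\widehat{s_i}=E^{\bar i}E^i(-1)$ and
$w^{-1}\alpha_i>0$. For the second, write $\wo=\widehat{s_k}\widehat w$. Then
$w\alpha_{k^\star}=\alpha_k$, so $\Ad_{\widehat w}e_{k^\star}=e_k$ \cite[9.3]{Sp},
while $\Ad_{\widehat{s_k}}e_k=-f_k$. Recall also that multiplication is a bijection
\begin{equation}\label{equ:bruhat}
BwB\times_BBw'B\longrightarrow Bww'B\qquad\text{if }\ell(ww')=\ell(w)+\ell(w').
\end{equation}

A \emph{flag} is a Borel subgroup. We write $\Fl$ for the variety of flags and
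$g\cdot P$ for the action of $G$ on it. The flags opposite to both $B$ and $B_-$
form an open set $U$. With $G^{w,w'}=BwB\cap B_-w'B_-$, the map $c\mapsto c\cdot B$
identifies $G^{w_0,e}/H$ with $U$.

To treat all forms of the group together, fix a connected cover $G'$ of $G$,
possibly $G$ itself, and let $H'$ be the preimage of $H$. The group $G$ acts on $G'$
by conjugation, and we regard $N$ as a subgroup of $G'$. An element of $G'$ acts on
flags, and is assigned a Bruhat cell, through its image in $G$. For $t\in H'$ let
$F_t$ be the set of elements of $G'$ whose semi-simple part is conjugate to $t$, and
put $F_{t,w}=F_t\cap BwB_-$.

\begin{thm}[Steinberg {\cite[Sections 3 and 6]{St1}, \cite[Section 8]{St2}}]
\label{thm:steinberg}
Suppose that $G'$ is simply connected and $t\in H'$. Then the centralizer $Z_G(t)$
is connected. The set $F_t$ is closed, irreducible of dimension $2\nu$, and a finite
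union of conjugacy classes. Its dense class contains an element $m_t\in tN$ with
$Z_G(m_t)\subset B$.
\end{thm}

For $m_t$ one takes the product of $t$ with a regular unipotent element of $Z_G(t)$
lying in $N$. Such an element belongs to only one Borel subgroup of $Z_G(t)$, which
gives the last inclusion.

\subsection{Background on the two Poisson structures}
Fix an invariant form on $\mathfrak g$ for which the $(\alpha_i,\alpha_i)/2$ are the
Cartan symmetrizers. Let $\Omega$ be its Casimir tensor, choose root vectors with
$(e_\alpha,f_\alpha)=1$, and put
$$r=\tfrac12\sum_{\alpha>0}e_\alpha\wedge f_\alpha,\qquad
r_\pm=r\pm\tfrac12\Omega,$$
where $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$. Then
$r_+\in\mathfrak b\otimes\mathfrak b_-$ and $r_-\in\mathfrak b_-\otimes\mathfrak b$.
Each $\xi\in\mathfrak g$ gives vector fields $\xi^R(g)=\xi g$, $\xi^L(g)=g\xi$ and
$\xi^c=\xi^R-\xi^L$. We write $(\xi\otimes\eta)^{RL}=\xi^R\otimes\eta^L$, and so on.
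The Poisson structures on $G$ and $G'$ are \cite{STS}
$$\pi_G=r^{RR}-r^{LL},\qquad \pi_*=r^{RR}+r^{LL}-r_+^{RL}-r_-^{LR}.$$
Since $\Omega^{RR}=\Omega^{LL}$, we can rewrite the second as
\begin{equation}\label{equ:pi}
\pi_*=r_-^{cR}-r_+^{cL}=r^{cc}+\pi_0,\qquad
\pi_0=-\tfrac12(\Omega^{cR}+\Omega^{cL}).
\end{equation}
The bivector $\pi_0$ is invariant under conjugation and tangent to the conjugacy
classes. Let $r_\Fl$ be the bivector on $\Fl$ induced by $r$ through the action. The
following facts are well known.

\begin{lemma}\label{lemma:poisson}
The bivector $\pi_*$ is tangent to the conjugacy classes and to the cells $BwB_-$.
The conjugation action $(G,\pi_G)\times(G',\pi_*)\to(G',\pi_*)$ and the map
$(G,\pi_G)\to(\Fl,r_\Fl)$, $g\mapsto g\cdot B$, are Poisson.
\end{lemma}
\begin{proof}
In the skew tensor $r_-^{cR}-r_+^{cL}$, the first legs are tangent to the classes
and the second legs to the cells. At $(g,m)$, conjugation sends $\pi_G$ to
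$(r-\Ad_gr)^{cc}$ and $\pi_*$ to $(\Ad_gr)^{cc}+\pi_0$, and these add up to $\pi_*$.
The last map kills $r^{LL}$ because it kills every $e_\alpha^L$.
\end{proof}

\subsection{Background on seed $\X$-tori}
A \emph{double word} $\bi=i_1\dots i_n$ has positive letters $1,\dots,l$ and negative
letters $\bar1,\dots,\bar l$, and $|i|=|\bar i|=i$. It belongs to $R(w,w')$ if its
negative letters spell a reduced word for $w$ and its positive letters one for $w'$.
A \emph{generalized $d$-move} is either a braid move on consecutive letters of one
sign, or a \emph{mixed move}, which swaps two adjacent letters of opposite signs. By
the theorem of Tits, these moves connect $R(w,w')$.

Put $\X_\bi^\red=(\C^\times)^n$ and $\X_\bi=\X_\bi^\red\times H$. For
$(x,h)\in\X_\bi$ and $0\le p\le n$ define
$$g_p=H^{|i_1|}(x_1)E^{i_1}\cdots H^{|i_p|}(x_p)E^{i_p},\qquad
\ev_\bi^\red(x)=g_n,\qquad \ev_\bi(x,h)=g_nh.$$
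The coordinate $x_p$ has \emph{type} $|i_p|$. The coordinate $h^{\alpha_j}$ has type
$j$ and is called a \emph{right outlet}. Let $\partial_{j,p}$ be the logarithmic
derivative in the first coordinate of type $j$ among
$x_{p+1},\dots,x_n,h^{\alpha_1},\dots,h^{\alpha_l}$. The seed of $\bi$ is encoded by
the log-canonical bivector
\begin{equation}\label{equ:seed}
\tfrac12\sum_{p=1}^n\sum_{j=1}^l\epsilon_p\,(\alpha_{|i_p|},\alpha_j)\,
(\partial_{|i_p|,p}-\partial_{|i_p|,p-1})\wedge\partial_{j,p},
\end{equation}
where $\epsilon_p$ is the sign of $i_p$. The first and last coordinates of each type
are frozen. The \emph{amalgamation} $\X_\bi\times\X_\bj\to\X_{\bi\bj}$ multiplies each
right outlet of $\bi$ into the first coordinate of the same type of $\bj$. It is
surjective and Poisson, and it turns $\ev_{\bi\bj}$ into the product
$\ev_\bi\ev_\bj$.

\begin{thm}[Fock and Goncharov {\cite[Sections 2 and 3]{FG}}]\label{thm:FG}
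The map $\ev_\bi:\X_\bi\to(G,\pi_G)$ is Poisson, and it is birational onto $G^{w,w'}$
if $\bi\in R(w,w')$. A generalized $d$-move $\bi\to\bi'$ induces a cluster
transformation $\mu:\X_\bi\dashrightarrow\X_{\bi'}$. It is Poisson and birational,
commutes with amalgamation, and satisfies $\ev_{\bi'}\circ\mu=\ev_\bi$.
\end{thm}

Because it commutes with amalgamation, $\mu$ preserves the coset $g_pH$ unless the
position $p$ is strictly inside the modified subword. It preserves $g_p$ itself if
that subword lies to the right of the letter $i_p$.

Forgetting the right outlets gives a log-canonical bracket on $\X_\bi^\red$. The
\emph{truncated torus} is $\X_{[\bi]}=\X^\red_\bi\times H'$, with the zero bracket on
$H'$. Its slice at $t\in H'$ is denoted by $\X_{[\bi]}(t)$. A \emph{$d^\tau$-move} is
a move of one of the following two kinds. Each induces a cluster transformation of
truncated tori, which is Poisson and birational on every slice.
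\begin{itemize}
\item A generalized $d$-move. As $\mu$ never mutates at a right outlet, it descends to
$\X_\bi^\red$, and we leave $t$ fixed.
\item A \emph{$\tau$-move}, which changes the sign of the last letter. The terms $p=n$
of (\ref{equ:seed}) vanish on $\X_\bi^\red$, so the truncated seed is unchanged, and we
use the identity map.
\end{itemize}

\section{Triples of flags and the varieties $(F_{t,w},\pi_*)$}\label{section:flags}

We attach a group element to three flags, and use it to identify $F_{t,w_0}$
birationally with the flag variety.

\begin{definition}\label{def:M}
For $t\in H'$ and a flag $A=a\cdot B$, put $A[t]=a\,tN\,a^{-1}\subset F_t$. If $P$ and
$Q$ are flags opposite to $A$, let $M_t(P,Q,A)$ be the unique element of $A[t]$ that
sends $Q$ to $P$. For $A\in U$, put $\sigma_t(A)=M_t(B,B_-,A)$.
\end{definition}

The set $A[t]$ does not depend on $a$, since $B$ normalizes $tN$. It fixes $A$ and is
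a coset of $aNa^{-1}$, a group which acts simply transitively on the flags opposite
to $A$. So $M_t(P,Q,A)$ is well defined, regular in $(t,P,Q,A)$, and $G$-equivariant
in the flags. The elements sending $B_-$ to $B$ form the cell $Bw_0B_-$, so
$\sigma_t$ takes values in $F_{t,w_0}$.

When $a'=an$ with $a\in G$ and $n\in N$, we write $a'\,t\,a^{-1}$ for the element
$a(nt)a^{-1}$ of $A[t]$. With this convention, uniqueness gives
\begin{equation}\label{equ:sigma}
\sigma_t(c\cdot B)=b\wo\,t\,c^{-1}\qquad\text{if }b\in B,\ c\in B_-,\ b\wo N=cN.
\end{equation}

\begin{prop}\label{prop:poisson}
For every $t\in H'$, the map $\sigma_t:(U,r_\Fl)\to(G',\pi_*)$ is Poisson.
\end{prop}
\begin{proof}
The condition is closed in $t$, so we may assume $Z_G(t)=H$. Let $C$ be the conjugacy
class of $t$, and define $\kappa:C\to\Fl$ by $\kappa(gtg^{-1})=g\cdot B$. Being
equivariant, $\kappa$ sends $r^{cc}$ to $r_\Fl$. It sends $\pi_0(t)$ to an
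$H$-invariant element of $\bigwedge^2(\mathfrak g/\mathfrak b)$. This element is zero,
since all weights of that space are sums of two negative roots. By equivariance
$\kappa$ kills $\pi_0$ everywhere, so $\kappa$ is Poisson by (\ref{equ:pi}).

The $B$-conjugacy class of $t$ is $tN$, so $\kappa^{-1}(A)=A[t]$. Hence $\sigma_t$ is
a section of $\kappa$ with image $\kappa^{-1}(U)\cap Bw_0B_-$. By Lemma
\ref{lemma:poisson}, Hamiltonian flows preserve both $C$ and $Bw_0B_-$, so this image
is a Poisson submanifold. The restriction of $\kappa$ to it is a Poisson isomorphism
onto $U$, with inverse $\sigma_t$.
\end{proof}

\begin{prop}\label{prop:birational}
Suppose that $G'$ is simply connected and $t\in H'$. Every non-empty $F_{t,w}$ is
irreducible of dimension $2\nu-\ell(w)$, and $\sigma_t:U\to F_{t,w_0}$ is birational.
\end{prop}
\begin{proof}
For $m\in G'$, the map $g\mapsto(g^{-1}\cdot B,\ mg^{-1}\cdot B_-)$ makes $G$ a
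principal $H$-bundle over an open subset of $\Fl\times\Fl$. The set
$S_m=\{g: gmg^{-1}\in BwB_-\}$ is the preimage of the $G$-orbit $O$ of
$(B,\widehat w\cdot B_-)$, which has codimension $\ell(w)$. So $S_m$ is empty or
irreducible of codimension $\ell(w)$. Consequently each conjugacy class $C$ meets
$BwB_-$ in a set which is empty or irreducible of dimension $\dim C-\ell(w)$. On the
other hand, every component of $F_t\cap BwB_-$ has dimension at least $2\nu-\ell(w)$,
because $G'$ is smooth. Among the finitely many classes in $F_t$, only the dense class
$C_t$ can contribute this much. So $C_t\cap BwB_-$ is dense in $F_{t,w}$, which proves
the first claim.

Now take $w=w_0$ and $m=m_t$. By Theorem \ref{thm:steinberg}, the formula
$\kappa(gm_tg^{-1})=g\cdot B$ defines a morphism $C_t\to\Fl$. The set $F_{t,w_0}$
contains $\sigma_t(U)$, so $S_{m_t}$ is non-empty and its image is dense in $O$. As
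$O$ projects onto each factor, for generic $g\in S_{m_t}$ both $g^{-1}\cdot B$ and
$m_tg^{-1}\cdot B_-$ are opposite to $B=m_t\cdot B$. This says that $g\cdot B\in U$, and
then $gm_tg^{-1}=\sigma_t(g\cdot B)$ by Definition \ref{def:M}. Thus
$\sigma_t\circ\kappa$ is the identity on a dense open subset of $F_{t,w_0}$. Since
$\dim F_{t,w_0}=\nu=\dim U$, the second claim follows.
\end{proof}

\section{Twisted evaluations and cluster $\X$-varieties for $\pi_*$}
\label{section:twisted}

We define the twisted evaluations by three flags, check that $d^\tau$-moves preserve
these flags, and deduce the first half of the main theorem.

\subsection{The three flags of a word}
Write $w_1\le v$ if $\ell(v)=\ell(vw_1^{-1})+\ell(w_1)$. For such a pair we always put
$$u=(w_1^\star)^{-1},\qquad y=vw_1^{-1}.$$
For $w_2\in W$, a \emph{$(w_1,w_2)_v$-word} is a double word that mixed moves bring to
the form
\begin{equation}\label{equ:trivial}
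\bi_1\bi_2,\qquad\bi_1\in R(u,y),\quad\bi_2\in R(w_2^{-1},w_0w_2^{-1}).
\end{equation}
Its length is $n=\ell(v)+\nu$. As $w_2$ varies these words form the set $D_{w_1}(v)$,
and $D(v)$ is the disjoint union of the $D_{w_1}(v)$. The label $w_1$ is part of the
data, since one string of letters may occur for several $w_1$.

\begin{definition}\label{def:twisted}
Let $\bi$ be a $(w_1,w_2)_v$-word. Choose $p$ so that $i_1\dots i_p$ has exactly
$\ell(u)$ negative letters, and $q$ so that $i_1\dots i_q$ has exactly $\ell(y)$
positive letters. For $(x,t)\in\X_{[\bi]}$ put
$$P=g_p\cdot B,\qquad Q=g_q\cdot B_-,\qquad A=g_n\widehat{w_2}\cdot B_-.$$
The \emph{twisted evaluation} is $\hev_\bi(x,t)=M_t(P,Q,A)$.
\end{definition}

Positive letters fix $B$ and negative letters fix $B_-$, so the choice of $p$ and $q$
is immaterial. By (\ref{equ:bruhat}) we have $g_p^{-1}g_n\in Bw_2^{-1}B$ and
$g_q^{-1}g_n\in B_-w_0w_2^{-1}B_-$, and then
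\begin{equation}\label{equ:opposite}
g_p^{-1}g_n\widehat{w_2}\wo\in Bw_0B,\qquad g_q^{-1}g_n\widehat{w_2}\in B_-w_0B_-.
\end{equation}
So $A$ is opposite to $P$ and to $Q$, and $\hev_\bi$ is regular on the whole torus.

\begin{lemma}\label{lemma:cell}
The element $M=\hev_\bi(x,t)$ lies in $F_{t,w_0v^{-1}}$ and determines $P$ and $Q$.
\end{lemma}
\begin{proof}
Since $M\cdot Q=P$, we have in $G$
\begin{equation}\label{equ:factor}
M\wo=g_p\,(g_p^{-1}Mg_q\wo)\,(\wo^{-1}g_q^{-1}\wo)\in(BuB)\,B\,(B(y^\star)^{-1}B).
\end{equation}
Lengths add in $u(y^\star)^{-1}=(v^\star)^{-1}$. By (\ref{equ:bruhat}), $M\wo$ lies in
$B(v^\star)^{-1}B$, that is, $M\in Bw_0v^{-1}B_-$. By the injectivity of
(\ref{equ:bruhat}), $M$ determines $P$, and so also $Q=M^{-1}\cdot P$.
\end{proof}

\begin{lemma}\label{lemma:vertex}
Any two words of $D_{w_1}(v)$ are joined by $d^\tau$-moves inside $D_{w_1}(v)$. Every
such move preserves $P$, $Q$ and $A$, and hence the twisted evaluation.
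\end{lemma}
\begin{proof}
Words with the same $w_2$ are joined by generalized $d$-moves, by (\ref{equ:trivial})
and the theorem of Tits. If $w_2\neq w_0$, we may choose $\bi_2$ to end with a positive
letter $i$. Then $\ell(s_iw_2)>\ell(w_2)$, and the $\tau$-move gives a
$(w_1,s_iw_2)_v$-word. So every word is joined to those with $w_2=w_0$.

A generalized $d$-move preserves $w_2$ and $g_nH$, hence $A$. For $P$, it suffices to
choose $p$ not strictly inside the modified subword. If that subword has at most one
negative letter, an interior $p$ can be slid to one of its ends. Otherwise the move is
a negative braid move. Then $p$ cannot be interior, for the move would change the
product $u$ of the first $\ell(u)$ negative letters. The same argument, with the signs
exchanged, applies to $Q$.

For a $\tau$-move $\bj i\to\bj\bar i$, both words have at least $\ell(u)$ negative and
$\ell(y)$ positive letters, and therefore so has $\bj$. We can take $p,q<n$, so $P$ and
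$Q$ are unchanged. The element $w_2$ becomes the longer element $s_iw_2$, and $A$ is
unchanged by (\ref{equ:flip}) with $h=1$ and $w=s_iw_2w_0$.
\end{proof}

\begin{rem}
Definition \ref{def:twisted} agrees with \cite[Section 7.2]{Br}. Let $\theta$ be the
automorphism that inverts $H$ and exchanges $E^i$ with $E^{\bar i}$, and let
$[\,\cdot\,]_{\le0}$ be the projection $B_-N\to B_-$. For a word (\ref{equ:trivial}), put
$$g=g_{\ell(v)},\qquad c=[g^{-1}g_n\widehat{w_2w_0}]_{\le0},\qquad
b=[c^\theta\wo]_{\le0}^\theta.$$
Brahami's evaluation is $gb\,\wo t\,(gc)^{-1}$. Applying $\theta$ to
$c^\theta\wo\in b^\theta N$ gives $c\in b\wo N$. So by (\ref{equ:sigma}) his evaluation
equals $g\sigma_t(c\cdot B)g^{-1}=M_t(P,Q,A)$. He extends it to other words by mixed
moves, which preserve ours by Lemma \ref{lemma:vertex}. Both orders $\wo t$ and $t\wo$
occur in \cite{Br}. They differ by the substitution $t\mapsto w_0(t)$, and we follow
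his Sections 7.1 and 10.
\end{rem}

\subsection{The Poisson parametrizations}

\begin{thm}\label{thm:ev}
For all $v\in W$, $\bi\in D(v)$ and $t\in H'$, the map
$$\hev_\bi:\X_{[\bi]}(t)\longrightarrow(F_{t,w_0v^{-1}},\pi_*)$$
is a dominant Poisson morphism, whose degree is the number of components of $Z_G(t)$.
It is therefore a Poisson birational isomorphism exactly when $Z_G(t)$ is connected,
and for every $t$ when $G'$ is simply connected.
\end{thm}
\begin{proof}
By Lemmas \ref{lemma:cell} and \ref{lemma:vertex}, we may take $\bi=\bi_1\bi_2$ as in
(\ref{equ:trivial}), with $w_2=w_0$. The pullback of $\hev_\bi(\,\cdot\,,t)$ along the
surjective Poisson map $\X_{\bi_1}\times\X_{\bi_2}\to\X_\bi\to\X_\bi^\red$ is
\begin{equation}\label{equ:conj}
(\xi_1,\xi_2)\longmapsto g\,\sigma_t(c\cdot B)\,g^{-1},\qquad
g=\ev_{\bi_1}(\xi_1),\quad c=\ev_{\bi_2}(\xi_2).
\end{equation}
This is a composition of Poisson maps, by Theorem \ref{thm:FG}, Lemma
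\ref{lemma:poisson} and Proposition \ref{prop:poisson}. Hence $\hev_\bi$ is Poisson.

Suppose that $G'$ is simply connected. For
$x=(x',x'')\in\X^\red_{\bi_1}\times\X^\red_{\bi_2}$, the element $M=\hev_\bi(x,t)$ is
given by (\ref{equ:conj}) with $g=\ev^\red_{\bi_1}(x')$ and $c=\ev^\red_{\bi_2}(x'')$.
By Lemma \ref{lemma:cell}, $M$ determines $g\cdot B$ and $g\cdot B_-$, hence $gH$. For
$x$ in a dense open set, it then determines $x'$ by Theorem \ref{thm:FG}, and
$g^{-1}Mg$ determines $x''$ by Proposition \ref{prop:birational} and Theorem
\ref{thm:FG}. So $\hev_\bi$ is generically injective. Its source and target are
irreducible of dimension $\ell(v)+\nu$, so it is birational.

In general, lift $t$ to an element $\tilde t$ of the simply connected cover of $G'$,
and let $Z$ be the kernel of that cover. The evaluation at $t$ is the evaluation at
$\tilde t$ followed by the surjection $F_{\tilde t,w_0v^{-1}}\to F_{t,w_0v^{-1}}$. The
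fibers of this surjection are the orbits of the group
$$\Gamma=\{z\in Z: z\tilde t\text{ is conjugate to }\tilde t\,\},$$
which acts freely. The homomorphism $g\mapsto(g\tilde tg^{-1})\tilde t^{-1}$ maps
$Z_G(t)$ onto $\Gamma$, and its kernel $Z_G(\tilde t)$ is connected. So $\Gamma$ is the
component group of $Z_G(t)$.
\end{proof}

\section{Tropical mutations, saltations and the $W$-permutohedron}
\label{section:saltations}

By Lemma \ref{lemma:vertex}, the tori $\X_{[\bi]}$ with $\bi\in D_{w_1}(v)$ are charts
of one cluster $\X$-variety $\X_{w_1\le v}$. We now join these varieties along the
edges of the permutohedron.

\subsection{Saltations}
The \emph{right tropical mutation} $\X_{\bj i}\to\X_{\bj\bar i}$ is the map
$(x,h)\mapsto(x,s_i(h))$. Let $\ba=a_1\dots a_\nu\in R(e,w_0)$ and
$\ba^\square=\bar a_\nu\dots\bar a_1$. For a double word $\bj$, define
$\zeta:\X_{\bj\ba}\dashrightarrow\X_{\bj\ba^\square}$ as follows. For $s=\nu,\dots,1$ in
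turn, apply the tropical mutation to the last letter $a_s$, and carry $\bar a_s$ to the
left of $a_1\dots a_{s-1}$ by mixed moves. Whether these steps are defined at $(x,h)$
does not depend on $h$.

No step changes the partial product $g$ over the letters of $\bj$. So we can write
$\ev_{\bj\ba}(x,h)=gb$ and $\ev_{\bj\ba^\square}(\zeta(x,h))=gc$, with $b\in B$ and
$c\in B_-$. Mixed moves preserve $\ev$. Applying (\ref{equ:flip}) at each tropical
mutation, with $w=s_{a_1}\cdots s_{a_{s-1}}$, we obtain
\begin{equation}\label{equ:twist}
b\wo N=cN.
\end{equation}

Consider an edge $w_1<w_1'=s_{k^\star}w_1\le v$. Passing from $w_1$ to $w_1'$ lengthens
$u$ to $us_k$ and shortens $y$ to $ys_{k^\star}$. So for $\bj\in R(u,ys_{k^\star})$, the
word $\bj\ba\bar k$ is a $(w_1',e)_v$-word and $\bj\ba^\square k^\star$ is a
$(w_1,w_0)_v$-word.

\begin{definition}
The \emph{saltation}
$\Xi_k:\X_{[\bj\ba\bar k]}\dashrightarrow\X_{[\bj\ba^\square k^\star]}$ is
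$$\Xi_k(x,z,t)=\bigl(x',\ (h')^{\alpha_{k^\star}}\,t^{-\alpha_{k^\star}},\ t\bigr),
\qquad\text{where }(x',h')=\zeta(x,H^k(z)).$$
Here $z$ is the coordinate of the last letter $\bar k$.
\end{definition}

This is formula (8.3) of \cite{Br}, with the modified coordinate of the target given
its type $k^\star$, and with the tropical mutation normalized as in the examples there.
Composing $\Xi_k$ on both sides with mixed moves gives Brahami's map for the
\emph{dual move} $\bj\bar k\ba\to\bj k^\star\ba^\square$.

\begin{lemma}\label{lemma:edge}
We have $\hev_{\bj\ba\bar k}=\hev_{\bj\ba^\square k^\star}\circ\Xi_k$.
\end{lemma}
\begin{proof}
Take $g,b,c$ as above for $h=H^k(z)$, and put $\lambda=t^{-\alpha_{k^\star}}$. The coset
$g_nH$ is $gbE^{\bar k}H$ at the source and $gcE^{k^\star}(\lambda)H$ at the target. By
(\ref{equ:twist}) we have $b\cdot B_-=c\cdot B$, so the two triples $(P,Q,A)$ are
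$$(gbE^{\bar k}\cdot B,\ g\cdot B_-,\ gc\cdot B)\qquad\text{and}\qquad
(g\cdot B,\ gcE^{k^\star}(\lambda)\cdot B_-,\ gc\cdot B).$$
From (\ref{equ:w0}) and $E^{k^\star}(-1)\,t=t\,E^{k^\star}(-\lambda)$ we get
$$gbE^{\bar k}\wo\;t\;(gc)^{-1}=gb\wo\;t\;\bigl(gcE^{k^\star}(\lambda)\bigr)^{-1}.$$
This element lies in $(gc\cdot B)[t]$ by (\ref{equ:twist}). The left side sends $Q$ to
$P$ in the first triple, and the right side does so in the second. It is therefore the
value of both evaluations.
\end{proof}

\subsection{Changes of chart}

\begin{thm}\label{thm:moves}
Let $v\in W$ and $t\in H'$. Every saltation is a Poisson birational isomorphism on the
slice at $t$. For each edge $w_1<w_1'\le v$ of the $W$-permutohedron, a saltation joins
a chart of $\X_{w_1'\le v}$ to a chart of $\X_{w_1\le v}$. Any two words
$\bi,\bi'\in D(v)$ are joined by a chain of $d^\tau$-moves, saltations and inverses of
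saltations. The resulting Poisson birational isomorphism
$\widehat\mu_{\bi\to\bi'}:\X_{[\bi]}(t)\dashrightarrow\X_{[\bi']}(t)$ does not depend on
the chain, and
$$\hev_\bi=\hev_{\bi'}\circ\widehat\mu_{\bi\to\bi'}.$$
\end{thm}
\begin{proof}
The maps between the slices depend only on the image of $t$ in $H$, so we may assume
that $G'$ is simply connected. All twisted evaluations are then Poisson and birational,
by Theorem \ref{thm:ev}. By Lemma \ref{lemma:edge}, $\Xi_k$ is generically injective
between tori of equal dimension, hence birational. It thus equals
$\hev_{\bj\ba^\square k^\star}^{-1}\circ\hev_{\bj\ba\bar k}$, which is Poisson.

A saltation was constructed above for every edge, and every $w_1\le v$ is joined to $e$
by such edges. So chains exist, by Lemma \ref{lemma:vertex}. Lemmas \ref{lemma:vertex}
and \ref{lemma:edge} give the displayed equality for every chain. It forces
$\widehat\mu_{\bi\to\bi'}=\hev_{\bi'}^{-1}\circ\hev_\bi$.
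\end{proof}

\section{Evaluations for $(G^*,\pi_{G^*})$}\label{section:dual}

We now take $G'=G$ and $v=w_0$, let $t$ vary, and lift the evaluations to the dual group
$$G^*=\{(n_+\eta,\ n_-\eta^{-1}): n_+\in N,\ n_-\in N_-,\ \eta\in H\}.$$
The map $\phi(b_+,b_-)=b_+b_-^{-1}$ is a Poisson covering
$(G^*,\pi_{G^*})\to(BB_-,\pi_*)$ of degree $2^l$ \cite{STS}. Call a map from a torus to
$\Norm_G(H)$ \emph{monomial} if it is a constant times a homomorphism into $H$.

\begin{lemma}\label{lemma:monomial}
For $\bi\in D(w_0)$, write $\hev_\bi=n_+h\,n_-^{-1}$ with $n_+\in N$, $h\in H$ and
$n_-\in N_-$. Then $h$ is monomial on $\X_{[\bi]}$.
\end{lemma}
\begin{proof}
Define $\beta(g)\in\Norm_G(H)$ by $g\in N\beta(g)N$, so that $\beta(M\wo)=h\wo$ for
$M=\hev_\bi(x,t)$. The map $\beta$ is multiplicative on products in which the lengths of
the Bruhat cells add. Hence it is monomial on any such product of constants and factors
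$H^i(x_s)^{\pm1}$, or their conjugates by $\wo$. This covers the two outer factors in
(\ref{equ:factor}). By (\ref{equ:opposite}), it also covers $g_p^{-1}a$ and
$\wo^{-1}g_q^{-1}a$, where $a=g_n\widehat{w_2}\wo$. Let $b\in B$ be the middle factor in
(\ref{equ:factor}). Since $Ma\in atN$, we have
$b\,(\wo^{-1}g_q^{-1}a)\in(g_p^{-1}a)\,tN$. So
$\beta(b)=\beta(g_p^{-1}a)\,t\,\beta(\wo^{-1}g_q^{-1}a)^{-1}$ is monomial too.
\end{proof}

Let $\X_{[\bi]}^{1/2}$ be the torus $\X_{[\bi]}$ with its bracket divided by $4$. Squaring
all coordinates is a Poisson covering $\mathfrak c:\X^{1/2}_{[\bi]}\to\X_{[\bi]}$ of degree
$2^{2\nu+l}$.

\begin{cor}
For $\bi\in D(w_0)$, the map $\hev_\bi:\X_{[\bi]}\to(BB_-,\pi_*)$ is Poisson and dominant
of degree $|W|$. There is a dominant Poisson morphism
$\Ev_\bi:\X^{1/2}_{[\bi]}\to(G^*,\pi_{G^*})$ of degree $2^{2\nu}|W|$ such that
$\phi\circ\Ev_\bi=\hev_\bi\circ\mathfrak c$.
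\end{cor}
\begin{proof}
A generic element of $G$ lies in $F_t$ for exactly $|W|$ values of $t$, each with
centralizer $H$. So the first claim follows from Theorem \ref{thm:ev}. By Lemma
\ref{lemma:monomial}, $h\circ\mathfrak c=\eta^2$ for a monomial map $\eta$ into $H$. Put
$\Ev_\bi=((n_+\circ\mathfrak c)\,\eta,\ (n_-\circ\mathfrak c)\,\eta^{-1})$. Then
$\phi\circ\Ev_\bi=\hev_\bi\circ\mathfrak c$, and the rest follows because $\phi$ is a
Poisson covering of degree $2^l$.
\end{proof}

\section{The cases $\mathrm{SL}(2,\C)$ and $\mathrm{PGL}(2,\C)$}\label{section:SL2}

We end with the rank one case, where flags are lines in $\C^2$. Take
$G'=\mathrm{SL}(2,\C)$ and $t=\operatorname{diag}(\tau,\tau^{-1})$. The flags $B$ and $B_-$
are the lines $[1:0]$ and $[0:1]$.

For $v=s_1$, the $(s_1,e)_v$-word $1\bar1$ with coordinates $(x,z)$ has $P=[x(1+z):1]$,
$Q=[0:1]$ and $A=[x:1]$. The matrix which has eigenvalue $\tau$ on $A$ and sends $Q$ to $P$
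is
$$\hev_{1\bar1}(x,z,t)=\begin{pmatrix}
\tau+\tau^{-1}(1+z^{-1})&-\tau^{-1}x(1+z^{-1})\\
x^{-1}(\tau+\tau^{-1}z^{-1})&-\tau^{-1}z^{-1}\end{pmatrix}.$$
The $(e,s_1)_v$-word $\bar11$ with coordinates $(x,z')$ has the same $A$, with $P=[1:0]$ and
$Q=[xz':1+z']$. The matrix above sends this $Q$ to this $P$ exactly when
$z'=z^{-1}\tau^{-2}$, which is the saltation $\Xi_1$.

For $v=e$ and $\bi=1$ we have $P=B$, $Q=B_-$ and $A=[x:1]$, so
$$\hev_1(x,t)=\begin{pmatrix}\tau+\tau^{-1}&-x\tau^{-1}\\ x^{-1}\tau&0\end{pmatrix}.$$
This is injective in $x$ for every $\tau$. When $\tau^2=-1$, however, replacing $x$ by $-x$
only changes the sign of the matrix. The evaluation in $\mathrm{PGL}(2,\C)$ then has degree
two, so the condition on the centralizer in Theorem \ref{thm:ev} cannot be dropped.

\end{document}
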